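\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the Gevrey regularity of the motion of a rigid body
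in a planar ideal flow with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body moves in a planar ideal fluid with bounded vorticity. Glass and Sueur showed that if its boundary is Gevrey of order $M$, then the solid and fluid flows are Gevrey of order $M+2$ in time. We give an elementary proof, based on the Biot--Savart law written along the trajectories. It yields the better order $\max(M,2)$.
\end{abstract}

\section{Introduction}

This paper is about the regularity in time of the motion of a solid surrounded by a perfect incompressible fluid whose vorticity is only bounded, as in Yudovich's theory. Its purpose is to prove the main theorem of \cite{GS} by a short and direct argument.

The setting is as follows. At time $0$ the solid is a compact set $\cS_0\subset\R^2$ bounded by a smooth Jordan curve. It has mass $m>0$ and moment of inertia $\mathcal J>0$, and we put the origin at its center of mass. Identifying $\R^2$ with $\mathbb C$, so that $x^\perp=ix$, we write the solid flow and the two moving domains as
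\[
\Phi^{\cS}(t,y):=h(t)+e^{i\theta(t)}y,\qquad
\cS(t):=\Phi^{\cS}(t,\cS_0),\qquad \cF(t):=\R^2\setminus\cS(t),
\]
and we set $\cF_0:=\cF(0)$. With $n$ the unit normal pointing out of the fluid, the velocity $u$, the pressure $p$ and the position $(h,\theta)$ obey
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\quad \div u=0\quad\text{in }\cF(t),\label{euler}\\
u\cdot n=\big(h'+\theta'(x-h)^\perp\big)\cdot n\ \text{ on }\partial\cS(t),
\qquad u\to0\ \text{ as }|x|\to\infty,\label{slip}\\
mh''=\int_{\partial\cS(t)}p\,n\,ds,\qquad
\mathcal J\theta''=\int_{\partial\cS(t)}p\,(x-h)^\perp\cdot n\,ds,\label{newton}\\
u|_{t=0}=u_0,\qquad (h,\theta)(0)=(0,0),\qquad (h',\theta')(0)=(\ell_0,r_0).\label{data}
\end{gather}
As in \cite{GS}, the solutions under study are those of Glass, Lacave and Sueur.

\begin{Theorem}[{\cite[Theorem 1]{GLS}}]\label{cauchy}
Let $(\ell_0,r_0)\in\R^2\times\R$. Let $u_0\in C^0(\overline{\cF_0};\R^2)$ be divergence free and satisfy \eqref{slip} at $t=0$, with $\omega_0:=\curl u_0$ bounded and compactly supported in $\overline{\cF_0}$. Then \eqref{euler}--\eqref{data} has a unique global solution such that $(h,\theta)$ is $C^2$ and, locally uniformly in time, $u$ is bounded and log-Lipschitz in $x$ and $\partial_tu,\nabla p\in L^r(\cF(t))$ for $1<r<\infty$. The counterclockwise circulation $\gamma$ of $u$ around $\partial\cS(t)$ is constant.
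\end{Theorem}

We use the classical properties of the flow $\Phi^{\cF}$ of such a velocity field (see for instance \cite{Chemin,Sueur}). The map $\Phi^{\cF}(t,\cdot)$ is an area-preserving homeomorphism from $\overline{\cF_0}$ onto $\overline{\cF(t)}$. It sends $\partial\cS_0$ onto $\partial\cS(t)$, and it carries $\omega_0$ to $\omega(t):=\curl u(t)$. Moreover there is $c>0$ such that, for all $\tau>0$, $|t|\leq\tau$ and $|a-b|\leq1$,
\begin{equation}\label{holder}
|\Phi^{\cF}(t,a)-\Phi^{\cF}(t,b)|\leq C_\tau|a-b|^{\beta(\tau)},
\qquad \beta(\tau):=\exp(-c\tau\|\omega_0\|_{L^\infty}).
\end{equation}
We fix any such $c$.

A smooth function $f$ on $(-T,T)$, with values in a Banach space $E$, belongs to the Gevrey class $\cG^M((-T,T);E)$ if on each compact subinterval $\|f^{(s)}\|\leq L^{s+1}(s!)^M$ for some $L$ and all $s\geq0$. A curve is Gevrey of order $M$ if it has a regular parametrization of that class. We denote by $C^{0,\beta}$ the space of bounded $\beta$-H\"older functions and by $SE(2)$ the group of rigid motions. Here is the result.

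\begin{Theorem}\label{main}
In the setting of Theorem \ref{cauchy}, let $\partial\cS_0$ be Gevrey of order $M\geq1$. Then for every $T>0$,
\[
(\Phi^{\cS},\Phi^{\cF}-\Id)\in
\cG^{\max(M,2)}\big((-T,T);\,SE(2)\times C^{0,\beta(T)}(\cF_0)\big).
\]
\end{Theorem}

Since $\max(M,2)<M+2$, this contains \cite[Theorem 2]{GS}. The identity is subtracted only because $\cF_0$ is unbounded.

\begin{Remark}
For a fluid alone with bounded vorticity, Gamblin \cite{Gamblin} obtained the order $3$ in the plane, and Sueur \cite{Sueur} the order $M+2$ in a bounded domain. The proof in \cite{GS}, the only one we know with a moving body, follows Kato \cite{Kato} and Glass, Sueur and Takahashi \cite{GST}. It regularizes the solution and expands the divergence, the curl and the normal trace of the iterated material derivatives, with a bound on every coefficient. It then needs further expansions for the far field, and $L^p$ elliptic estimates with sharp growth in $p$. None of these steps occurs below. We work on the given solution, the combinatorics reduces to Leibniz's rule and geometric series, and all integrals converge absolutely.
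\end{Remark}

\begin{Remark}
Several ingredients are borrowed. Reading time regularity off the Lagrangian form of the equations is the approach of Serfati \cite{Serfati1}. Closest to us are Constantin, Vicol and Wu \cite{CVW}, who differentiate the Lagrangian Biot--Savart law for classical solutions in the whole space. Other Lagrangian proofs, for Lipschitz velocities, are in \cite{FZ,BF,Hernandez}; the invariance of the boundary under the flow is exploited in \cite{BF}. Moduli of continuity involving powers of a logarithm appear in Serfati's note \cite{Serfati2}. Our norms are truncated Cauchy majorants, a standard device in Gevrey analysis. What we add is a radius for these majorants that depends on the distance between two particles, and the treatment of the image vortices by means of a boundary particle.
\end{Remark}

\begin{Remark}
For $M\geq2$ the order in Theorem \ref{main} is optimal. Take $\omega_0=0$, $(\ell_0,r_0)=0$ and $\gamma\neq0$. By \eqref{BS} below, $u_0$ does not vanish on $\partial\cS_0$. So for $a\in\partial\cS_0$ the path $t\mapsto\Phi^{\cS}(t,\cdot)^{-1}(\Phi^{\cF}(t,a))$ is a regular parametrization of $\partial\cS_0$ near $a$, and the flows cannot be smoother than the boundary. We make no such claim for $M<2$.
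\end{Remark}

\section{Preliminaries}

Gevrey classes increase with their order, so \emph{we assume from now on that $M\geq2$} and prove that the flows are Gevrey of order $M$.

\subsection{Basic material}

For a smooth real function $f$ on $\partial\cS_0$, let $\cH[f]$ be a bounded holomorphic function on $\cF_0$ whose real part has boundary values $f$. It is unique up to an imaginary constant. With $y_0$ interior to $\cS_0$, the Riemann map of $\cF_0$ onto the exterior of the unit disk is
\[
\cT(y):=(y-y_0)\exp\big(-\cH[\,\ln|\cdot-y_0|\,](y)\big).
\]
By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pommerenke} it is a smooth diffeomorphism between the closures. Also $\cT'$ has a nonzero limit $\cT'(\infty)$ at infinity. In both domains the path distance is comparable to the Euclidean one, so $\cT$ is bi-Lipschitz.

Let $(\chi_1,\chi_2,\chi_3):=(-y_2,\,y_1,\,|y|^2/2)$, so that the $\nabla^\perp\chi_j$ are the rigid fields $1$, $i$, $iy$. Since $M>1$, there is a compactly supported function $\eta$, Gevrey of order $M$, equal to $1$ near $\cS_0$. We set
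\[
\zeta_j:=\nabla^\perp(\eta\chi_j),\qquad
v_j:=\nabla^\perp\Re\cH[\chi_j]=\nabla\Im\cH[\chi_j]=i\,\overline{\cH[\chi_j]'}.
\]
The $v_j$ are the gradients of the Kirchhoff potentials. They are $O(|y|^{-2})$ at infinity, and $v_j\cdot n=\zeta_j\cdot n$ on $\partial\cS_0$.

We move these objects with the body. Write $q:=(h,\theta)$ and, for $g:\overline{\cF_0}\to\mathbb C$,
\[
\hat g(q,x):=e^{i\theta}g\big(e^{-i\theta}(x-h)\big)
\quad\text{on}\quad
\mathcal U:=\{(q,x)\in\R^5:\ e^{-i\theta}(x-h)\in\overline{\cF_0}\}.
\]
Let $Z:=\hat\cT$, let $W$ be its complex derivative in $x$, and let $Z^*:=1/\overline Z$ be its reflection in the unit circle. For a label $a\in\overline{\cF_0}$ and a function $G$ on $\mathcal U$, put
\[
X_a(t):=\Phi^{\cF}(t,a),\qquad G_a(t):=G(q(t),X_a(t)).
\]
Finally let $w(t)\in\R^3$ be the velocity of the solid in its own frame:
\begin{equation}\label{defw}
h'=e^{i\theta}(w_1+iw_2),\qquad\theta'=w_3 .
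\end{equation}

The field $u$ is recovered from $\omega$, $\gamma$ and $w$ by the Biot--Savart law of an exterior domain, that is, by the method of images (see \cite{ILN} and \cite[Section 2]{GLS}). Evaluated at $X_a$, and after the change of variables $x=X_b(t)$ in the integral, this law reads
\begin{equation}\label{BS}
\begin{gathered}
X_a'=V_a+\sum_{j=1}^3w_j\,\hat v_{j,a},\\
\overline{V_a}:=\frac{W_a}{2\pi i}\left(\alpha\,\overline{Z_a^*}
+\int_{\cF_0}\frac{\omega_0(b)\,db}{Z_a-Z_b}
-\int_{\cF_0}\frac{\omega_0(b)\,db}{Z_a-Z_b^*}\right),
\end{gathered}
\end{equation}
with the constant $\alpha:=\gamma+\int_{\cF_0}\omega_0$.

\subsection{Added mass}

The usual virtual inertia matrix
\[
\cM:=\operatorname{diag}(m,m,\mathcal J)+\Big[\int_{\cF_0}v_j\cdot v_l\,dy\Big]_{1\leq j,l\leq3}
\]
is constant. It is positive definite, because its second part is a Gram matrix. We eliminate the pressure by testing the equations against $\hat\zeta_j$, as one does to define weak solutions.

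\begin{Lemma}\label{mass}
The functions
$E_j:=(\cM w)_j+\int_{\cF_0}V_a\cdot\hat\zeta_{j,a}\,da$ satisfy
\begin{equation}\label{body}
E_j'=\int_{\cF_0}X_a'\cdot(\hat\zeta_{j,a})'\,da+m\,(w_2w_3,\,-w_1w_3,\,0)_j .
\end{equation}
\end{Lemma}

\begin{proof}
The field $\zeta:=\hat\zeta_j(q(t),x)$ is divergence free with bounded support. By the transport formula and \eqref{euler},
\[
\frac d{dt}\int_{\cF(t)}u\cdot\zeta\,dx+\int_{\partial\cS(t)}p\,\zeta\cdot n\,ds
=\int_{\cF(t)}u\cdot(\partial_t+u\cdot\nabla)\zeta\,dx .
\]
With $x=X_a(t)$, the right side becomes the integral in \eqref{body}. On $\partial\cS(t)$ the field $\zeta$ equals $e^{i\theta}$, $ie^{i\theta}$ or $(x-h)^\perp$. By \eqref{newton} and \eqref{defw} the boundary term is therefore $m(w_1'-w_2w_3)$, $m(w_2'+w_1w_3)$ or $\mathcal Jw_3'$. Next, by \eqref{BS},
\[
\int_{\cF(t)}u\cdot\zeta\,dx=\int_{\cF_0}V_a\cdot\hat\zeta_{j,a}\,da+\sum_l w_l\int_{\cF_0}v_l\cdot\zeta_j\,dy .
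\]
In the last integral $\zeta_j$ may be replaced by $v_j$. Indeed $v_l$ is the gradient of a bounded function, while $\zeta_j-v_j$ is divergence free, tangent to the boundary and $O(|y|^{-2})$. This proves \eqref{body} in the sense of distributions, hence classically, since $E_j$ and the right side are continuous.
\end{proof}

\subsection{Regularity lemma}

The coefficients of \eqref{BS} and \eqref{body} come from the finite list
\[
\cE:=\{Z,\ Z^*,\ W,\ \hat v_j,\ \hat\zeta_j,\ \nabla\hat\zeta_j\ :\ j=1,2,3\},
\]
where, for functions on $\mathcal U$, $\nabla$ acts on all the variables $(q,x)$. The next lemma involves only the shape of the solid. It is a case of Gevrey regularity for the Dirichlet problem (see \cite[Chapter 8]{LM}), but in the plane it has a short proof, which we include.

\begin{Lemma}\label{reg}
Each $G\in\cE$ is uniformly Lipschitz in $x$, and is bounded unless $G=Z$. There is $A\geq1$ such that, on $\mathcal U$ and for all $s\geq1$,
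\begin{equation}\label{gevrey}
|\nabla^sG|\leq A^s(s!)^M,\qquad
|\nabla^sG(q,x)-\nabla^sG(q,y)|\leq A^s(s!)^M|x-y| .
\end{equation}
\end{Lemma}

\begin{proof}
We first show that $\cH[f]$ is Gevrey up to the boundary when $f$ is Gevrey, all orders being $M$. Let $\sigma$ be a regular counterclockwise Gevrey parametrization of $\partial\cS_0$ by $\R/2\pi\mathbb Z$, and set
\[
\cC\mu(y):=\frac1{2\pi i}\int_0^{2\pi}\frac{\mu(\lambda)\sigma'(\lambda)}{\sigma(\lambda)-y}\,d\lambda,\qquad y\in\cF_0 .
\]
The bounded solution of the exterior Dirichlet problem is a constant plus a double layer potential with continuous density \cite[Chapter 6]{Kress}. That is, $\cH[f]=c_0+\cC\mu$, where $\mu$ is real, continuous, and satisfies
\[
\tfrac12\mu(\lambda_0)=\Re c_0-f(\sigma(\lambda_0))
+\frac1{2\pi}\int_0^{2\pi}\mu(\lambda)\,\Im\frac{\sigma'(\lambda)}{\sigma(\lambda)-\sigma(\lambda_0)}\,d\lambda .
\]
The kernel is Gevrey, since near the diagonal it equals
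$\Im\partial_\lambda\log\int_0^1\sigma'(\lambda_0+r(\lambda-\lambda_0))\,dr$. Hence $\mu$ is Gevrey.

Integration by parts gives $(\cC\mu)^{(s)}=\cC\mu_s$ with $\mu_s:=(\frac1{\sigma'}\partial_\lambda)^s\mu$. As $\cC1=0$, we may subtract from $\mu_s$ its value at a boundary point nearest to $y$. The integrand is then bounded, and $|\cC\mu_s|\leq C\|\mu_{s+1}\|_{L^\infty}$. For some constant $B$, the Taylor series of $\mu$ and $1/\sigma'$ at any point are majorized up to order $s$ by $B/(1-B_s\lambda)$, where $B_s:=Bs^{M-1}$. Computing $\mu_s$ for this majorant gives
\[
|\mu_s|\leq B(BB_s)^s\cdot1\cdot3\cdots(2s-1)\leq C^{s+1}(s!)^M ,
\]
which proves the claim on $\cH[f]$.

Each $G\in\cE$ is a function of $\theta\in\R/2\pi\mathbb Z$ and $z:=x-h$. For $|z|\leq R+1$, with $R$ fixed, the first bound in \eqref{gevrey} follows because Gevrey classes are stable under products, composition and differentiation. For $|z|>R$ with $R$ large, $\hat\zeta_j$ vanishes, while $Z-\cT'(\infty)z$, $\overline{Z^*}$, $W$ and $\overline{\hat v_j}$ extend to bounded holomorphic functions of $(\theta,z)$ on $\{|\Im\theta|<1,\ |z|>R\}$. So Cauchy's inequalities give the bound for $|z|\geq R+1$. Boundedness for $G\neq Z$ is now clear. The Lipschitz bounds follow by integrating along paths, after enlarging $A$.
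\end{proof}

\subsection{Truncated majorants}

Let $N\geq1$ be an integer and $\varepsilon\in(0,1]$. For $d>0$ set
\[
\Lambda(d):=N^{M-1}+\kappa\ln^+\frac1d,
\]
where $\kappa:=1/2$ if $\omega_0\neq0$ and $\kappa:=0$ otherwise. Note that $\Lambda\geq N$. For $0\leq k\leq N$, a scalar or vector function $f$ of class $C^k$, and a time $t$ which we omit from the notation, define
\[
[f]_{k,d}:=\sum_{s=1}^k\frac{|f^{(s)}(t)|}{s!}\Big(\frac{\varepsilon}{\Lambda(d)}\Big)^s,
\qquad \|f\|_{k,d}:=|f(t)|+[f]_{k,d},
\]
and $\|f\|_{-1,d}:=0$. These quantities are nondecreasing in $d$ and constant for $d\geq1$. The logarithm reflects the fact that a log-Lipschitz flow may double a small distance $d$ in a time of order $1/\ln(1/d)$.

\begin{Lemma}\label{rules}
The following rules hold.
\begin{itemize}
\item[(i)] $\|fg\|_{k,d}\leq\|f\|_{k,d}\|g\|_{k,d}$, and likewise for any multilinear map of norm at most $1$.
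\item[(ii)] If $f$ is complex valued, $f(t)\neq0$ and $[f]_{k,d}\leq|f(t)|/2$, then $\|1/f\|_{k,d}\leq2/|f(t)|$.
\item[(iii)] $[f]_{k,d}\leq\varepsilon\Lambda(d)^{-1}\|f'\|_{k-1,d}$.
\item[(iv)] For $\rho>0$, $[f]_{k,d}\leq\max(1,d/\rho)^{1/2}\,[f]_{k,\rho}$, and likewise for $\|f\|_{k,d}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Rule (i) is Leibniz's formula. For (ii), $g:=1/f$ satisfies $f(t)g=1-(f-f(t))g$, so $|f(t)|\,\|g\|_{k,d}\leq1+[f]_{k,d}\|g\|_{k,d}$. Rule (iii) holds term by term. So does (iv), because for $\rho\leq d$ and $s\leq N$,
\[
\Big(\frac{\Lambda(\rho)}{\Lambda(d)}\Big)^s\leq\Big(1+\frac1{2N}\ln\frac d\rho\Big)^N\leq\Big(\frac d\rho\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\tau>0$. All times $t$ lie in $[-\tau,\tau]$, and $d_{ab}:=|X_a(t)-X_b(t)|$ is the current distance between two particles.

\subsection{Iteration}

For a family $f=(f_a)$ of $C^k$ functions of time, indexed by $a\in\overline{\cF_0}$, let
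\[
\tn{f}_k:=\sup_{t,\,a}\|f_a\|_{k,1}
+\sup_{t,\,a\neq b}\frac{\|f_a-f_b\|_{k,d_{ab}}}{d_{ab}\,\Lambda(d_{ab})}.
\]
A function of time alone is regarded as a family independent of $a$. By rule (i) and $\|\cdot\|_{k,d}\leq\|\cdot\|_{k,1}$,
\begin{equation}\label{algebra}
\tn{fg}_k\leq\tn f_k\,\tn g_k .
\end{equation}
We will find $K\geq1$ and $\varepsilon$, \emph{both independent of $N$}, such that for $0\leq k\leq N$:
\begin{equation}\tag{$H_k$}
w,\ q',\ X_a'\ \text{ are of class }C^k,\qquad
\tn w_k+\tn{q'}_k+\tn{X'}_k\leq K .
\end{equation}
The statement $(H_{-1})$ is empty. We take $\varepsilon:=\varepsilon_0/K^2$. The constants $\varepsilon_0$, $C$, $C_1$, $C_2$ below may depend on the solid, the solution, $M$ and $\tau$. They never depend on $N$, $k$, $K$, $t$ or the labels.

The first proposition deals with the part $V$ of the velocity.

\begin{Proposition}\label{fluid}
There are $\varepsilon_0\in(0,1]$ and $C_1$ with the following property. If $0\leq k\leq N$ and $(H_{k-1})$ holds, then for $G\in\cE\setminus\{Z\}$ the functions $G_a$ and $V_a$ are $C^k$, and $\tn G_k+\tn V_k\leq C_1$.
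\end{Proposition}

The second one adds the solid.

\begin{Proposition}\label{solid}
There is $C_2$ such that, under the same assumptions, $w$, $q'$ and $X_a'$ are $C^k$, and $\tn w_k+\tn{q'}_k+\tn{X'}_k\leq C_2$.
\end{Proposition}

As $C_2$ does not depend on $K$, we may choose $K:=\max(1,C_2)$. Then $(H_{k-1})$ implies $(H_k)$, and so $(H_N)$ holds. The propositions are proved in Subsections \ref{pfluid} and \ref{psolid}, and the theorem is deduced from $(H_N)$ in Subsection \ref{pend}.

\subsection{Proof of Proposition \ref{fluid}}\label{pfluid}

We drop the index $k$ from $[\,\cdot\,]_{k,d}$ and $\|\cdot\|_{k,d}$. By $(H_{k-1})$ the paths $P_a:=(q,X_a)$ are $C^k$, and rules (iii) and (iv) give
\begin{equation}\label{small}
[P_a]_1\leq\nu:=\varepsilon_0N^{1-M},\qquad
[X_a-X_b]_d\leq\varepsilon_0d\quad\text{for }d\geq d_{ab}.
\end{equation}

\subsubsection{Estimate of the coefficients}

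Let $G\in\cE$. Up to order $k$, the function $G_a-G_a(t)$ has the same derivatives at time $t$ as
\[
\sum_{s=1}^k\frac1{s!}\nabla^sG(P_a(t))\{P_a-P_a(t),\dots,P_a-P_a(t)\}.
\]
For $1\leq s\leq N$ we have $s!\leq N^{s-1}$, hence $(s!)^{M-1}\nu^{s-1}\leq\varepsilon_0^{s-1}$. We require $A\varepsilon_0\leq1/2$. Then \eqref{gevrey}, \eqref{small} and rule (i) yield
\[
[G_a]_1\leq\sum_{s=1}^kA^s(s!)^{M-1}\nu^s\leq\sum_{s\geq1}(A\varepsilon_0)^s\leq1 .
\]
To compare $G_a$ with $G_b$, replace $a$ by $b$ first in the multilinear form and then in each of its $s$ arguments. For $d\geq d_{ab}$ this gives
\begin{equation}\label{diff}
\begin{split}
[G_a-G_b]_d&\leq\sum_{s=1}^kA^s(s!)^{M-1}\big(d\,\nu^s+s\,\nu^{s-1}\varepsilon_0d\big)\\
&\leq d\sum_{s\geq1}(s+1)(A\varepsilon_0)^s\leq6A\varepsilon_0\,d .
\end{split}
\end{equation}
The terms of order zero are controlled by Lemma \ref{reg}. Hence $\|G_a-G_b\|_{d_{ab}}\leq Cd_{ab}$ for all $G\in\cE$, and $\tn G_k\leq C$ for $G\neq Z$.

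\subsubsection{Estimate of the kernels}

Let $b\in\supp\omega_0$ and $a\neq b$. Let $D_{ab}$ be either of the denominators $Z_a-Z_b$ and $Z_a-Z_b^*$ in \eqref{BS}. We claim that
\begin{equation}\label{denominator}
d_{ab}\leq C|D_{ab}(t)|,\qquad [D_{ab}]_{d_{ab}}\leq C\varepsilon_0|D_{ab}(t)|,
\end{equation}
with $C$ independent of $\varepsilon_0$. For $Z_a-Z_b$ this follows from \eqref{diff} and the bi-Lipschitz property of $\cT$.

Now let $D_{ab}=Z_a-Z_b^*$. Since $|Z_a|\geq1\geq|Z_b^*|$, the segment from $Z_a(t)$ to $Z_b^*(t)$ meets the unit circle at a point $Z_{a_0}(t)$, with $a_0\in\partial\cS_0$. The particle $a_0$ never leaves the boundary, so $Z_{a_0}=Z_{a_0}^*$ \emph{at all times}. Thus, as functions of time,
\[
D_{ab}=(Z_a-Z_{a_0})+(Z_{a_0}^*-Z_b^*).
\]
At time $t$ both brackets have modulus at most $|D_{ab}(t)|$. Moreover $|Z_{a_0}^*-Z_b^*|=|Z_{a_0}-Z_b|/|Z_b|$, and $|Z_b|\leq C$ because $b\in\supp\omega_0$ and $u$ is bounded. Therefore $d:=d_{aa_0}+d_{a_0b}$ satisfies
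\[
d_{ab}\leq d\leq C|D_{ab}(t)| .
\]
Applying \eqref{diff} to $Z$ and to $Z^*$ we get $[D_{ab}]_{d_{ab}}\leq[D_{ab}]_d\leq12A\varepsilon_0d$. This proves \eqref{denominator}.

We now fix $\varepsilon_0\leq1/(2A)$ so that $C\varepsilon_0\leq1/2$ in \eqref{denominator}. Rule (ii) gives $\|1/D_{ab}\|_{d_{ab}}\leq C/d_{ab}$. By rule (iv), for every $d>0$,
\begin{equation}\label{kernel}
\|1/D_{ab}\|_d\leq C\phi_d(d_{ab}),\qquad\phi_d(\rho):=\rho^{-1}\max(1,d/\rho)^{1/2}.
\end{equation}

\subsubsection{Estimate of the integrals}

Let $I_a:=\int_{\cF_0}\omega_0(b)\,db/D_{ab}$ be either of the integrals in \eqref{BS}. The time derivatives of $1/D_{ab}$ of order at most $k$ are continuous in $t$ for $b\neq a$. By \eqref{kernel} and conservation of area, they are bounded in $L^{5/4}(\supp\omega_0;db)$ uniformly in $t$. By Vitali's theorem they are continuous in $t$ with values in $L^1(\supp\omega_0)$. Hence $I_a$ is $C^k$ and may be differentiated under the integral sign. With the change of variables $x=X_b(t)$,
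\[
\|I_a\|_1\leq C\int_{\cF(t)}|\omega(t,x)|\,\phi_1(|x-X_a|)\,dx
\leq C\big(\|\omega_0\|_{L^\infty}+\|\omega_0\|_{L^1}\big).
\]
This also controls $I_a-I_{a'}$ when $d:=d_{aa'}\geq1$. For $0<d<1$ we write
\[
\frac1{D_{ab}}-\frac1{D_{a'b}}=\frac{Z_{a'}-Z_a}{D_{ab}\,D_{a'b}} .
\]
Since $\|Z_{a'}-Z_a\|_d\leq Cd$, rule (i) and \eqref{kernel} give
\[
\|I_a-I_{a'}\|_d\leq Cd\int_{\cF(t)}|\omega(t,x)|\,\phi_d(|x-X_a|)\,\phi_d(|x-X_{a'}|)\,dx .
\]
Let $\rho$ be the smaller of $|x-X_a|$ and $|x-X_{a'}|$. The larger is at least $\max(\rho,d/2)$. So the product of the two factors $\phi_d$ is at most $Cd^{-1/2}\rho^{-3/2}$ for $\rho\leq d$, and at most $\rho^{-2}$ for $\rho\geq d$. Integrating over the regions $\rho\leq d$, $d\leq\rho\leq1$ and $\rho\geq1$, we obtain
\[
\|I_a-I_{a'}\|_d\leq Cd\Big(\|\omega_0\|_{L^\infty}+\|\omega_0\|_{L^\infty}\ln\frac1d+\|\omega_0\|_{L^1}\Big)\leq Cd\,\Lambda(d).
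\]
Thus $\tn I_k\leq C$. By \eqref{BS} and \eqref{algebra}, $\tn V_k\leq C$, and Proposition \ref{fluid} is proved. \qed

\subsection{Proof of Proposition \ref{solid}}\label{psolid}

As $u$ is bounded, only the labels in a fixed bounded set contribute to the integrals of Lemma \ref{mass}. We have $|E_j(t)|\leq C$, since $V$ is bounded and $w$ is continuous on $[-\tau,\tau]$. If $k\geq1$, we insert
\[
(\hat\zeta_{j,a})'=(\nabla\hat\zeta_j)_a\,(q',X_a')
\]
into \eqref{body}. The right side is then quadratic in $(w,q',X')$, with coefficients controlled by Proposition \ref{fluid}. By $(H_{k-1})$, $E_j'$ is $C^{k-1}$ and $\tn{E_j'}_{k-1}\leq CK^2$. So for every $k\geq0$ the function $E_j$ is $C^k$, and by rule (iii)
\[
\tn{E_j}_k\leq C+C\varepsilon K^2\leq C .
\]
By Proposition \ref{fluid}, $\int V_a\cdot\hat\zeta_{j,a}\,da$ is also $C^k$ with norm at most $C$. As $\cM$ is invertible, $w$ is $C^k$ and $\tn w_k\leq C$.

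By rule (i) and \eqref{small}, $\|e^{i\theta}\|_{k,1}\leq\exp([\theta]_{k,1})\leq e$. The claims on $q'$ and $X'$ now follow from \eqref{defw}, \eqref{BS} and \eqref{algebra}. \qed

\subsection{End of the proof}\label{pend}

Let $0<\tau<T$; constants may now depend on $T$ too. For each $N\geq1$, the terms of order $N$ in $(H_N)$ give
\begin{gather}
|q^{(N+1)}|+|X_a^{(N+1)}|\leq K\varepsilon^{-N}N!\,N^{(M-1)N},\label{sup}\\
|X_a^{(N+1)}-X_b^{(N+1)}|\leq K\varepsilon^{-N}N!\,\Lambda(d_{ab})^{N+1}d_{ab}.\label{increment}
\end{gather}
We claim that for $d\leq1$,
\begin{equation}\label{log}
\Lambda(d)^{N+1}d\leq(CN^{M-1})^{N+1}\,d^{\,\beta(T)/\beta(\tau)} .
\end{equation}
If $\omega_0=0$ this is clear, as $\Lambda=N^{M-1}$ and $\beta=1$. Otherwise $\delta:=1-\beta(T)/\beta(\tau)$ lies in $(0,1)$, and \eqref{log} follows from $N+1\leq2N$ and
\[
\Lambda(d)\leq\frac{N^{M-1}}\delta\Big(1+\frac\delta{2N}\ln\frac1d\Big)\leq\frac{N^{M-1}}\delta\,d^{-\delta/(2N)} .
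\]

When $|a-b|$ is below a suitable constant, \eqref{holder} gives $d_{ab}\leq1$ and $d_{ab}^{\beta(T)/\beta(\tau)}\leq C|a-b|^{\beta(T)}$, and we use \eqref{increment} and \eqref{log}. For the other pairs we use \eqref{sup}. Since $N^{N+1}\leq(2e)^NN!$, there is $L$ independent of $N$ such that
\[
|q^{(N+1)}(t)|+\|\partial_t^{N+1}\Phi^{\cF}(t,\cdot)\|_{C^{0,\beta(T)}(\cF_0)}\leq L^{N+1}(N!)^M
\qquad\text{for }|t|\leq\tau .
\]
In the same way, the terms of order zero in $(H_N)$, with $N=1$, bound $\partial_t\Phi^{\cF}$ in this norm, and hence $\Phi^{\cF}-\Id$ by integration. These derivatives were taken label by label. All of them are bounded in $C^{0,\beta(T)}(\cF_0)$ uniformly in $t$, so Taylor's formula shows that they are also derivatives in that Banach space. Finally $\Phi^{\cS}$ is an analytic function of $q$, and $\tau<T$ was arbitrary. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

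\bibitem{BF} N. Besse, U. Frisch, A constructive approach to regularity of Lagrangian trajectories for incompressible Euler flow in a bounded domain, \emph{Comm. Math. Phys.} 351 (2017); arXiv:1603.09219.

\bibitem{Chemin} J.-Y. Chemin, \emph{Fluides parfaits incompressibles}, Ast\'erisque 230, 1995.

\bibitem{CVW} P. Constantin, V. Vicol, J. Wu, Analyticity of Lagrangian trajectories for well posed inviscid incompressible fluid models, \emph{Adv. Math.} 285 (2015); arXiv:1403.5749.

\bibitem{FZ} U. Frisch, V. Zheligovsky, A very smooth ride in a rough sea, \emph{Comm. Math. Phys.} 326 (2014); arXiv:1212.4333.

\bibitem{Gamblin} P. Gamblin, Syst\`eme d'Euler incompressible et r\'egularit\'e microlocale analytique, \emph{Ann. Inst. Fourier} 44 (1994), 1449--1475.

\bibitem{GLS} O. Glass, C. Lacave, F. Sueur, On the motion of a small body immersed in a two-dimensional incompressible perfect fluid, \emph{Bull. Soc. Math. France} 142 (2014), 489--536; arXiv:1104.5404.

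\bibitem{GS} O. Glass, F. Sueur, On the motion of a rigid body in a two-dimensional irregular ideal flow, \emph{SIAM J. Math. Anal.} 44 (2012); arXiv:1107.0575.

\bibitem{GST} O. Glass, F. Sueur, T. Takahashi, Smoothness of the motion of a rigid body immersed in an incompressible perfect fluid, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012); arXiv:1003.4172.

\bibitem{Hernandez} M. Hernandez, Mechanisms of Lagrangian analyticity in fluids, arXiv:1705.06238.

\bibitem{ILN} D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes, Two dimensional incompressible ideal flow around a small obstacle, \emph{Comm. Partial Differential Equations} 28 (2003), 349--379.

\bibitem{Kato} T. Kato, On the smoothness of trajectories in incompressible perfect fluids, \emph{Contemp. Math.} 263 (2000), 109--130.

\bibitem{Kress} R. Kress, \emph{Linear Integral Equations}, 2nd ed., Springer, 1999.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. III, Springer, 1973.

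\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Serfati1} P. Serfati, Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides, \emph{J. Math. Pures Appl.} 74 (1995), 95--104.

\bibitem{Serfati2} P. Serfati, Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 555--558.

\bibitem{Sueur} F. Sueur, Smoothness of the trajectories of ideal fluid particles with Yudovich vorticities in a planar bounded domain, \emph{J. Differential Equations} 251 (2011), 3421--3449.

\end{thebibliography}
\end{document}
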